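# Underdetermined Fourier Extensions and the Stability of the Closest Point Method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Closest Point Method is stable and convergent in the maximum norm for diffusion on smooth closed surfaces of any dimension and codimension. The result holds for Lagrange interpolation of every odd degree $p\ge3$, under the time step restriction of the ordinary Cartesian heat equation, with no condition on how the surface cuts the grid. It gives second-order convergence of the explicit method for semilinear parabolic equations and unconditional stability of the implicit method with backward Euler steps. It also gives convergence for elliptic and eigenvalue problems, with no spurious eigenvalues in bounded sets. The proof measures grid data by the smallest norm of an underdetermined Fourier extension. In this norm, a step of the method contracts oscillatory data even though some of its weights are negative.

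## 1 Introduction

Diffusion on curved surfaces arises in pattern formation, cell biology, and geometry processing. The Closest Point Method (CPM) of Ruuth and Merriman (2008) is one of the simplest ways to compute it. The method takes a finite difference step on a Cartesian grid around the surface, then replaces each grid value by the value interpolated at the closest surface point.

The CPM has implicit (Macdonald and Ruuth, 2009), eigenvalue (Macdonald et al., 2011), and method-of-lines (von Glehn et al., 2013) versions. Its consistency rests on the calculus of closest point functions (März and Macdonald, 2012), but its stability has remained open. The matrices are not symmetric, the interpolation weights change sign, and the coefficients vary irregularly from node to node. The energy arguments used for surface finite elements (Dziuk and Elliott, 2013) and the classical theory of parabolic difference schemes (John, 1952; Thomée, 1965) therefore do not apply directly. The closest earlier result known to us is that of Chen and Macdonald (2015). They proved convergence for a Poisson problem on a closed plane curve, using a variant that mixes linear and cubic interpolation.

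We prove stability and convergence on every smooth closed submanifold of $\mathbb R^d$, for all odd interpolation degrees $p\ge3$. With the usual second-order Laplacian, any fixed ratio $\Delta t/h^2\le1/(2d)$ is allowed. The endpoint matters, since it corresponds to the implicit CPM. We also cover the variant of Chen and Macdonald for surfaces in $\mathbb R^3$. Even degrees and surfaces with boundary are not treated.

Our first ingredient is a norm, posed as an extension problem like that of Venn and Ruuth (2024). They describe data on a point cloud by a Fourier series in the surrounding space, with far more modes than conditions, and select the series of least norm. Any feasible extension then bounds that norm. They use this to construct a meshfree solver, and we use a similar minimization to analyze the CPM. Where they have a Hilbert norm, we take a weighted $\ell^1$ norm and let the coefficients vary slowly in space, as in the symbol class of Sjöstrand (1994). The second ingredient is that odd-degree Lagrange kernels have non-negative Fourier transforms, a property used for semi-Lagrangian schemes by Ferretti (2010) and Ferretti and Mehrenberger (2020).

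The main result is the stability estimate in Proposition 8. It is deduced from Proposition 6, which treats planes in arbitrary position relative to the grid. Section 4 gives the consequences for parabolic, elliptic, and eigenvalue problems in Propositions 9, 10, and 11.

## 2 Preliminaries

Throughout, $S\subset\mathbb R^d$ is a smooth, compact, connected submanifold without boundary, with $1\le\dim S<d$. We write $\|\cdot\|$ for the supremum norm and the associated operator norms. Constants $C,c>0$ may change between lines. They never depend on the grid spacing $h$ or on the number of time steps.

### 2.1 Closest Point Extensions and Heat Flow

The map $\operatorname{cp}$, which sends a point to its closest point on $S$, is smooth in a tubular neighbourhood of $S$. The CPM is based on the following identities (Ruuth and Merriman, 2008; März and Macdonald, 2012).

**Fact 1.** *For $x\in S$, the derivative $D\operatorname{cp}(x)$ is the orthogonal projection onto the tangent space at $x$. If $w\in C^2(S)$, then $\nabla(w\circ\operatorname{cp})=\nabla_Sw$ and $\Delta(w\circ\operatorname{cp})=\Delta_Sw$ on $S$.*

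Let $H_t=e^{t\Delta_S}$, and let $\bar v$ denote the mean of $v$ over $S$.

**Fact 2.** *The kernel of $H_t$ is non-negative with unit mass. For $t>0$, $l\ge1$, and $x\in S$,*
$$\|H_tv-\bar v\|_{C^l}\le C_lt^{-l/2}\|v\|,\qquad H_t\big(|x-\cdot|^2\big)(x)\le Ct.\tag{2.1}$$

For $t\le1$, the first bound is the standard parabolic derivative estimate (Friedman, 1964). For $t\ge1$, the spectral gap gives exponential decay. The second bound holds because $\Delta_S|x-\cdot|^2$ is bounded.

### 2.2 Band-Limited Functions

Write $e_\xi(x)=e^{i\xi\cdot x}$, $\hat f(\xi)=\int fe_{-\xi}$, and $D=-i\nabla$. Let $\mathcal B_\varepsilon$ be the space of bounded functions on $\mathbb R^d$ whose Fourier transforms are supported in $\{|\eta|\le\varepsilon\}$.

**Fact 3.** *The following hold with constants independent of $\varepsilon$.*

*(i) $\mathcal B_\varepsilon$ is closed under uniform limits, and under $F\mapsto F\circ P$ for every orthogonal projection $P$.*

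*(ii) If $F\in\mathcal B_\varepsilon$ and $m$ is smooth, then*
$$\|m(D)F\|\le C\|F\|\sum_{|\alpha|\le d+1}\varepsilon^{|\alpha|}\sup_{|\eta|\le2\varepsilon}|\partial^\alpha m(\eta)|.$$

*(iii) Every $F\in\mathcal B_{\lambda\varepsilon}$ is a finite sum $\sum_le_{\eta_l}F_l$ with $F_l\in\mathcal B_\varepsilon$ and $\sum_l\|F_l\|\le C_\lambda\|F\|$.*

Part (i) follows from the Paley–Wiener–Schwartz theorem. For the others, rescale to $\varepsilon=1$. After a smooth cutoff, $m$ has an inverse transform that decays like $(1+|x|)^{-d-1}$, which gives (ii). A smooth partition of unity in frequency then gives (iii).

### 2.3 Lagrange Interpolation on a Grid

Let $p=2a-1$ be odd. On $[l,l+1]$, centred Lagrange interpolation of degree $p$ uses the nodes $l-a+1,\dots,l+a$. The interpolant has the form $\sum_jU_j\psi_p(x-j)$, where $\psi_p$ is a continuous, compactly supported piecewise polynomial. In $\mathbb R^d$, the kernel is $\Psi_p(x)=\prod_i\psi_p(x_i)$.

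For $\xi\in\mathbb R^d$ and $k\in\mathbb Z^d$, we write
$$\xi_k=\xi+2\pi k,\qquad s(\xi)=\operatorname{dist}(\xi,2\pi\mathbb Z^d),\qquad\boldsymbol\pi=(\pi,\dots,\pi).$$
The next lemma is known (see Blu et al., 2001; Ferretti and Mehrenberger, 2020). We include its short proof.

**Lemma 1.** *We have $\hat\Psi_p\ge0$, with strict inequality on $[-\pi,\pi]^d$, and $\sum_k\hat\Psi_p(\xi_k)=1$. Moreover, $\hat\Psi_p(2\pi k+\eta)=\delta_{k0}+O(|\eta|^{p+1})$.*

*Proof.* It suffices to take $d=1$. The centred B-spline $B$ of degree $p$ is $C^{2a-2}$, is supported in $[-a,a]$, and has $\hat B(\theta)=(\sin(\theta/2)/(\theta/2))^{2a}$. Let $g$ be the Taylor polynomial of degree $2a-2$ of
$$1/\hat B(\theta)=\prod_{l\ge1}\big(1-\theta^2/(2\pi l)^2\big)^{-2a}.$$
It is even, with non-negative coefficients and $g(0)=1$. Hence $\psi=g(D)B$ is continuous, and $\hat\psi=g\hat B$ has the stated signs and expansions.

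By Poisson summation, $\sum_jf(j)\psi(x-j)=f(x)$ for polynomials $f$ of degree at most $p$. For $x\in[l,l+1]$, only the $p+1$ nodes listed above contribute. The weights are therefore the Lagrange weights, so $\psi=\psi_p$. Finally, $\sum_k\hat\psi_p(\xi_k)=\sum_j\psi_p(j)e^{-ij\xi}=1$. $\square$

## 3 Methods & Analysis

### 3.1 The Schemes and Their Kernels

Closest point extension to the grid and interpolation back to the surface are given by
$$(X_hv)_j=v(\operatorname{cp}(hj)),\qquad I_hU(x)=\sum_{j\in\mathbb Z^d}\Psi_p(x/h-j)U_j\quad(x\in S).$$
Only nodes within $O(h)$ of $S$ are needed. We write $I_h^1$ for the interpolation operator of degree one.

Let $\Delta_h$ be the standard centred Laplacian of even order $q$. It multiplies the grid function $e^{i\xi\cdot j}$ by $-h^{-2}\sigma(\xi)$, where
$$\sigma(\theta_1,\dots,\theta_d)=\sum_{i=1}^d\sum_{l=1}^{q/2}\frac{2\,(2\sin(\theta_i/2))^{2l}}{l^2\binom{2l}{l}}.$$
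In particular, $\sigma(\xi)=|\xi|^2+O(|\xi|^{q+2})$. Modulo $2\pi\mathbb Z^d$, the function $\sigma$ vanishes only at $0$ and is maximal only at $\boldsymbol\pi$. The time step is $\tau=\mu h^2$, where $\mu$ is fixed and
$$0<\mu\le2/\sigma(\boldsymbol\pi).\tag{3.1}$$
For $q=2$, this reads $\mu\le1/(2d)$.

One CPM step for the heat equation is the operator $T_h=I_h(1+\tau\Delta_h)X_h$ on $C(S)$. The mixed variant has $T_h=(I_h+\tau I_h^1\Delta_h)X_h$, with $p=3$ and $q=2$. Summation by parts puts both in the form
$$T_hv(x)=\sum_j\Phi(x/h-j)\,v(\operatorname{cp}(hj)).\tag{3.2}$$
The *standard kernel* is $\Phi=\Psi_p+\mu\Delta_1\Psi_p$, and the *mixed kernel* is $\Phi=\Psi_3+\mu\Delta_1\Psi_1$.

**Remark 1.** These kernels take negative values. For $p=3$ and $q=2$, the standard kernel equals $-\frac\mu{16}(\frac9{16})^{d-1}$ at $(\frac52,\frac12,\dots,\frac12)$. For $d=3$, the mixed kernel equals $-16^{-3}$ at $(\frac32,\frac32,\frac32)$. No discrete maximum principle is available.

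Our analysis uses only the following properties of $\Phi$.

**Definition 1.** A kernel $\Phi$ is *admissible of order $r\ge2$* if:

1. $\Phi$ is a finite sum of tensor products of continuous, compactly supported piecewise polynomials.
2. $\hat\Phi(2\pi k+\eta)=\delta_{k0}(1-\mu|\eta|^2)+O(|\eta|^{r+2})$ for each $k\in\mathbb Z^d$.
3. The sum $A(\xi)=\sum_k|\hat\Phi(\xi_k)|$ is at most $1$, with equality possible only at $0$ and $\boldsymbol\pi$ modulo $2\pi\mathbb Z^d$. If $A(\boldsymbol\pi)=1$, then $\hat\Phi$ is non-zero at every corner of $[-\pi,\pi]^d$.

The third property is a von Neumann condition that includes all aliases.

**Proposition 2.** *Assume (3.1). For odd $p\ge3$, the standard kernel is admissible of order $r=\min(q,p-1)$. For $d\le3$, the mixed kernel is admissible of order $2$.*

*Proof.* Property 1 is clear, and property 2 follows from Lemma 1. For the standard kernel, $\hat\Phi=(1-\mu\sigma)\hat\Psi_p$. Lemma 1 gives $A=|1-\mu\sigma|$, and property 3 follows.

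For the mixed kernel, the proof of Lemma 1 gives
$$\hat\psi_3(2x)=\hat\psi_1(2x)\,\frac{\sin^2x}{x^2}\Big(1+\frac23x^2\Big).$$
The factor multiplying $\hat\psi_1$ is less than $1$ for $|x|\ge\pi$. For $|x|<\pi$, it is at most $5/4$, because $x^2/\sin^2x\ge1+x^2/3+x^4/15$ and
$$\tfrac54\big(1+\tfrac13x^2+\tfrac1{15}x^4\big)-\big(1+\tfrac23x^2\big)=\tfrac1{12}(x^4-3x^2+3)>0.$$
Thus $\hat\Psi_3=Y\hat\Psi_1$ with $0\le Y\le(5/4)^3<2$, and $\hat\Phi=(Y-\mu\sigma)\hat\Psi_1$.

For fixed $\xi$, the function $\varphi(y)=\sum_k\hat\Psi_1(\xi_k)|Y(\xi_k)-y|$ is convex. Lemma 1 gives $\varphi(0)=\varphi(2)=1$. Also $\varphi(1)<1$, since $Y(\xi_k)>0$ for some $k$ of positive weight. Hence $\varphi<1$ on $(0,2)$. Property 3 follows from $A(\xi)=\varphi(\mu\sigma(\xi))$ and $Y<2$. $\square$

From now on, $\Phi$ is admissible. By property 1, it is Lipschitz, and for $\xi$ in any bounded set,
$$|\partial^\alpha\hat\Phi(\xi_k)|\le C_\alpha\varpi_k,\qquad\varpi_k=\prod_i(1+|k_i|)^{-2}.\tag{3.3}$$
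Note that $\sum_k\varpi_k<\infty$.

By property 2 and Poisson summation, $\sum_j\Phi(x-j)f(j)=f(x)+\mu\Delta f(x)$ for polynomials $f$ of degree at most $r+1$. In particular, $T_h1=1$. Taylor's theorem and Fact 1 give the consistency estimate
$$\|T_hw-w-\tau\Delta_Sw\|\le Ch^l\|w-\bar w\|_{C^l},\qquad4\le l\le r+2.\tag{3.4}$$

### 3.2 A Fourier Extension Problem for Planes

On the scale of the grid, $S$ is nearly a plane in arbitrary position. Let $P\ne1$ be an orthogonal projection and let $\Lambda=b+\mathbb Z^d$ be a shifted grid. For the range of $P$, a CPM step acts on bounded functions on $\Lambda$ by
$$Gu(j)=\sum_{j'\in\Lambda}\Phi(Pj-j')u(j').$$
All constants in this subsection and the next are independent of $P$ and $b$. Functions on $\mathbb R^d$ are restricted to $\Lambda$ where needed.

For a bounded band-limited function $F$, Poisson summation gives
$$G(e_\xi F)=\sum_ke^{-2\pi ik\cdot b}\,e_{P\xi_k}\,(F_k\circ P),\qquad F_k=\hat\Phi(\xi_k+D)F.\tag{3.5}$$
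The series converges absolutely by (3.3) and Fact 3(ii).

Taking $F=1$, we see that a wave splits into waves of total amplitude $A(\xi)\le1$. The new frequencies $P\xi_k$ generally lie outside any fixed Fourier basis, and re-expanding in a basis would lose this bound. We will therefore allow all frequencies and minimize over the representations. First, we choose a weight that gives strict decay even when $A(\boldsymbol\pi)=1$.

**Lemma 3.** *There are $\beta,c_1>0$ such that $W=1+\beta s^2$ satisfies*
$$\sum_k|\hat\Phi(\xi_k)|\,W(P\xi_k)\le W(\xi)-c_1s(\xi)^2\qquad(\xi\in\mathbb R^d).$$

*Proof.* The left side equals $A(\xi)+\beta\Gamma(\xi)$, where $\Gamma(\xi)=\sum_k|\hat\Phi(\xi_k)|s(P\xi_k)^2$. By periodicity, assume $\xi\in[-\pi,\pi]^d$, so that $s=s(\xi)=|\xi|$.

Property 2 and (3.3) give $\sum_{k\ne0}|\hat\Phi(\xi_k)|\le Cs^4$. Hence $A=1-\mu s^2+O(s^4)$. Also $\Gamma\le Cs^2$, since $s(P\xi)\le|\xi|$. If $A(\boldsymbol\pi)<1$, then property 3 and continuity give $A\le1-cs^2$ everywhere, and any small $\beta$ works.

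Suppose $A(\boldsymbol\pi)=1$. Let $\phi_0>0$ be the minimum of $|\hat\Phi|$ over the corners $\zeta$ of $[-\pi,\pi]^d$. The mean of $|P\zeta|^2$ over the corners is $\pi^2\operatorname{tr}P\le(d-1)\pi^2$. Since $s^2\le d\pi^2$ everywhere,
$$d\pi^2-\Gamma(\boldsymbol\pi)\ge\phi_0\sum_\zeta\big(d\pi^2-|P\zeta|^2\big)\ge2^d\pi^2\phi_0.$$
By (3.3), $\Gamma$ is Lipschitz uniformly in $P$. Thus $\Gamma\le s^2-c$ in a fixed neighbourhood of the corners, and there $A+\beta\Gamma\le W-\beta c$. Outside that neighbourhood, $A\le1-cs^2$, and it again suffices to take $\beta$ small. $\square$

Let $0<\varepsilon\le1$ be a parameter, to be fixed in Subsection 3.3. We call $e_\xi F$ with $F\in\mathcal B_\varepsilon$ a *packet*, and $W(\xi)\|F\|$ its *cost*.

**Definition 2.** For a bounded function $u$ on $\Lambda$, let $\|u\|_*$ be the infimum in the problem
$$\begin{aligned}\text{minimize, over }\eta_l\in\mathbb R^d,\ F_l\in\mathcal B_\varepsilon:\quad&\sum_{l=1}^\infty W(\eta_l)\|F_l\|\\\text{subject to:}\quad&\sum_{l=1}^\infty e_{\eta_l}(j)F_l(j)=u(j)\quad\text{for all }j\in\Lambda.\end{aligned}\tag{3.6}$$

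This quantity is countably subadditive. To bound it, we only need to exhibit one feasible extension.

**Lemma 4.** *We have $\|u\|\le\|u\|_*\le C_\varepsilon\|u\|$.*

*Proof.* The first inequality holds because $W\ge1$. For the second, choose $\hat\chi\in C_c^\infty$ with $\sum_k\hat\chi(\xi_k)=1$, so that $\chi(j)=\delta_{j0}$ on $\mathbb Z^d$. The function $\sum_{j\in\Lambda}u(j)\chi(\cdot-j)$ interpolates $u$, is bounded by $C\|u\|$, and has its spectrum in a fixed ball. Fact 3(iii) splits it into packets. $\square$

The next lemma shows that oscillatory packets contract, while slowly varying functions follow the heat flow. Define
$$\mathcal Hw=(e^{\mu\Delta}w)\circ P.$$

**Lemma 5.** *There are constants $\nu\ge1$, $c_2\in(0,\frac14]$, and $C$, all independent of $\varepsilon$, with the following properties. Put $\kappa=c_2\varepsilon^2$ and $\delta=(\nu+1)\varepsilon$, and assume $\delta\le1$.*

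*(i) If $F\in\mathcal B_\varepsilon$ and $s(\xi)\ge\nu\varepsilon$, then $\|G(e_\xi F)\|_*\le(1-\kappa)W(\xi)\|F\|$.*

*(ii) If $w\in\mathcal B_\delta$, then $\|Gw-\mathcal Hw\|_*\le C\|\nabla^4w\|$.*

*Proof.* (i) Changing $\xi$ by an element of $2\pi\mathbb Z^d$ multiplies $e_\xi|_\Lambda$ by a constant of modulus one. We may therefore assume $\xi\in[-\pi,\pi]^d$. Write $s=s(\xi)$.

Property 2 gives $\nabla\hat\Phi(2\pi k)=0$. By (3.3), $|\nabla\hat\Phi(\xi_k+\eta)|\le C(s+\varepsilon)\varpi_k$ for $|\eta|\le2\varepsilon$. Apply Fact 3(ii) to $m(\eta)=\hat\Phi(\xi_k+\eta)-\hat\Phi(\xi_k)$ to obtain
$$\|F_k\|\le\big(|\hat\Phi(\xi_k)|+C(s\varepsilon+\varepsilon^2)\varpi_k\big)\|F\|.$$
By Fact 3(i), the series (3.5) is feasible for (3.6). Since $W$ is bounded, Lemma 3 gives
$$\|G(e_\xi F)\|_*\le\big(W(\xi)-c_1s^2+C_1(s\varepsilon+\varepsilon^2)\big)\|F\|.$$
Take $\nu=\max(1,4C_1/c_1)$. For $s\ge\nu\varepsilon$, the factor on the right is at most $W(\xi)-c_1\varepsilon^2/2$. This proves (i).

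(ii) By (3.5),
$$Gw-\mathcal Hw=\sum_ke^{-2\pi ik\cdot b}\,e_{2\pi Pk}\,(m_k(D)w)\circ P,$$
where $m_k(\eta)=\hat\Phi(2\pi k+\eta)-\delta_{k0}e^{-\mu|\eta|^2}$. Each $m_k$ vanishes to fourth order at $0$. Taylor's formula gives $m_k=\sum_{|\alpha|=4}\eta^\alpha m_{k,\alpha}$, where $m_{k,\alpha}$ and its derivatives are $O(\varpi_k)$ on $\{|\eta|\le2\}$.

Applying Fact 3(ii) to $\partial^\alpha w\in\mathcal B_1$ gives $\|m_k(D)w\|\le C\varpi_k\|\nabla^4w\|$. Now split each $(m_k(D)w)\circ P\in\mathcal B_\delta$ into packets by Fact 3(iii) with $\lambda=\nu+1$. This increases the cost by a factor independent of $\varepsilon$. $\square$

### 3.3 Stability on Planes

**Proposition 6.** *There is a constant $C$, depending only on $\Phi$, such that for all $n\ge0$ and $j,j'\in\Lambda$,*
$$\|G^nu\|\le C\|u\|,\qquad|G^nu(j)-G^nu(j')|\le C\,\frac{|j-j'|}{\sqrt{n+1}}\,\|u\|.$$

At each step, we remove the slowly varying packets and evolve them by the heat flow. The errors this causes are returned to the remainder. Over all time, they amount to only $O(\varepsilon^2)$ times the cost removed.

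*Proof.* The operator $\mathcal H$ is a contraction on $\mathcal B_\delta$. Heat flow preserves functions of $Px$, so $\mathcal H^n=e^{(n-1)\mu\Delta}\mathcal H$ for $n\ge1$. Fact 3(ii) and the derivative bounds for the Gaussian kernel give
$$\|\nabla^l\mathcal H^nw\|\le C(\varepsilon^{-2}+n)^{-l/2}\|w\|\qquad(w\in\mathcal B_\delta,\ l=1,4).\tag{3.7}$$
By Lemma 5(ii),
$$\|(G-\mathcal H)\mathcal H^nw\|_*\le\ell_n\|w\|,\qquad\ell_n=C(\varepsilon^{-2}+n)^{-2},$$
where $C$ is independent of $\varepsilon$.

Set $\omega_n=(1+\kappa n)^{1/2}$, and note that $\omega_{n+i}\le\omega_n\omega_i$. We have $\sum_{n\ge0}\omega_{n+1}\ell_n\le C\varepsilon^2$. Fix $\varepsilon$ so small that $\delta\le1$ and this sum is at most $1/2$.

Let $\rho_0>\|u\|_*$ and $z_0=u$. We construct grid functions $z_n$, functions $y_n\in\mathcal B_\delta$, and numbers $0\le\alpha_n<\rho_n$ such that
$$G^nu=z_n+\sum_{i<n}\mathcal H^{n-i}y_i,\qquad\|z_n\|_*<\rho_n,\qquad\|y_n\|\le\alpha_n.\tag{3.8}$$
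Given $z_n$, choose a feasible extension of cost less than $\rho_n$. Let $\alpha_n$ be the total cost of its packets with $s(\eta_l)<\nu\varepsilon$. After their frequencies are reduced modulo $2\pi\mathbb Z^d$, these packets sum on $\Lambda$ to a function $y_n\in\mathcal B_\delta$ with $\|y_n\|\le\alpha_n$. Lemma 5(i) applies to all the other packets, so
$$\|G(z_n-y_n)\|_*<(1-\kappa)(\rho_n-\alpha_n).$$
The construction therefore continues with
$$\begin{aligned}z_{n+1}&=G(z_n-y_n)+\sum_{i\le n}(G-\mathcal H)\mathcal H^{n-i}y_i,\\\rho_{n+1}&=(1-\kappa)(\rho_n-\alpha_n)+\sum_{i\le n}\ell_{n-i}\alpha_i.\end{aligned}$$

Put $\vartheta=(1-\kappa)\omega_1\in[\frac34,1)$. Multiply the last equation by $\omega_{n+1}$ and sum over $n<N$. This gives
$$\sum_{n\le N}\omega_n\rho_n\le\rho_0+\vartheta\sum_{n<N}\omega_n(\rho_n-\alpha_n)+\frac12\sum_{n<N}\omega_n\alpha_n\le\rho_0+\vartheta\sum_{n<N}\omega_n\rho_n.$$
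For $u\ne0$, take $\rho_0=2\|u\|_*$. Since $\varepsilon$ is now fixed, Lemma 4 yields
$$\sum_{n\ge0}(1+n)^{1/2}\rho_n\le C\|u\|.$$

The first claim follows from (3.8). By (3.7) and (3.8), we also have
$$|G^nu(j)-G^nu(j')|\le2\rho_n+C|j-j'|\sum_{i<n}(1+n-i)^{-1/2}\rho_i.$$
The second claim follows because $1+n\le(1+i)(1+n-i)$, and $|j-j'|\ge1$ for distinct nodes. $\square$

### 3.4 Stability on Curved Surfaces

For a fixed number of steps, curvature is a small perturbation. It is essential that the constant $C_0$ below does not depend on this number.

**Lemma 7.** *There is $C_0\ge1$ with the following property. For all $N,R\ge1$, there is $h_0(N,R)>0$ such that for $h\le h_0(N,R)$,*
$$\|T_h^n\|\le C_0\qquad(0\le n\le N),$$
$$|T_h^Nv(x)-T_h^Nv(x_0)|\le C_0RN^{-1/2}\|v\|\qquad(x,x_0\in S,\ |x-x_0|\le Rh).$$

*Proof.* Fix $x_0\in S$. Let $P$ project onto the tangent space at $x_0$, and put $\Lambda=\mathbb Z^d-x_0/h$. By Fact 1,
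$$P_h(j):=h^{-1}\big(\operatorname{cp}(x_0+hj)-x_0\big)=Pj+O(h|j|^2),$$
uniformly in $x_0$. Set $u(j)=v(\operatorname{cp}(x_0+hj))$, and define $\tilde G$ as $G$ with $P_h(j)$ in place of $Pj$. For $x=x_0+hy\in S$, equation (3.2) gives
$$T_h^nv(x)=\sum_{j\in\Lambda}\Phi(y-j)\,\tilde G^{n-1}u(j)\qquad(n\ge1).\tag{3.9}$$

Suppose $|y|\le R$ and $n\le N$. For small $h$, only nodes in a ball whose radius depends on $N$ and $R$ contribute to (3.9). The same holds with $G$ in place of $\tilde G$. Set $u=0$ outside this ball.

Each coefficient of $u$ in (3.9) is a finite sum of products of $n$ values of $\Phi$. Since $\Phi$ is Lipschitz, replacing $\tilde G$ by $G$ changes (3.9) by at most $C(N,R)h\|v\|$. Choose $h_0$ so that this is at most $N^{-1/2}\|v\|$. The first claim now follows from Proposition 6.

For the second, use $\sum_j\Phi(y-j)=1$ to write the difference of the two planar expressions as
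$$\sum_{j,j'}\Phi(y-j)\Phi(-j')\big(G^{N-1}u(j)-G^{N-1}u(j')\big).$$
The non-zero terms have $|j-j'|\le CR$, so Proposition 6 applies again. $\square$

We can now state the main result. To measure differences down to the grid scale, let
$$[v]_h=\sup_{x,x'\in S}\frac{|v(x)-v(x')|}{|x-x'|+h}.$$

**Proposition 8.** *Let $\Phi$ be admissible. There are $C,h_0>0$, depending only on $S$ and $\Phi$, such that for all $h\le h_0$, $n\ge0$, and $v\in C(S)$,*
$$\|T_h^nv\|\le C\|v\|,\qquad[T_h^nv]_h\le\frac{C}{\sqrt{(n+1)\tau}}\,\|v\|.$$
*In particular, this holds for the CPM with any odd degree $p\ge3$ under condition (3.1).*

The idea is that $N$ steps bring any data close to a function that is smooth over many grid cells. For that function, consistency controls all later steps.

*Proof.* Write $T=T_h$ and $H=H_\tau$. We have $\|Hw-w-\tau\Delta_Sw\|\le\tau^2\|\Delta_S^2w\|$. Together with (3.4) and (2.1), this gives
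$$\|(T-H)H^i\|\le Ch^4(i\tau)^{-2}=C_2i^{-2}\qquad(i\ge1).$$
Choose an integer $L\ge1$ with $C_0C_2\sum_{i\ge L}i^{-2}\le1/4$.

By (2.1), the kernel of $H^L$ has mass at most $CL/R^2$ at distances greater than $Rh$. For $h\le h_0(N,R)$, Lemma 7 therefore gives
$$\|(1-H^L)T^N\|\le C_0RN^{-1/2}+2C_0CL/R^2.$$
Choose $R$, and then $N$, so that the right side is at most $1/4$. This fixes $h_0$.

For $n\ge N$, split $T^n=T^{n-N}(1-H^L)T^N+T^{n-N}H^LT^N$. Expand the second term with the identity $T^a-H^a=\sum_{i=0}^{a-1}T^{a-1-i}(T-H)H^i$. The result is
$$T^n=H^{n-N+L}T^N+\sum_{i=N}^nT^{n-i}Z_i,\tag{3.10}$$
where $Z_N=(1-H^L)T^N$ and $Z_{N+1+i}=(T-H)H^{i+L}T^N$ for $i\ge0$. We have $\|Z_i\|\le\zeta_i$, where
$$\zeta_N=\tfrac14,\qquad\zeta_{N+1+i}=C_0C_2(i+L)^{-2},\qquad\sum_i\zeta_i\le\tfrac12.$$
Thus $\|T^n\|\le C_0+\frac12\max_{i<n}\|T^i\|$. By induction, $\|T^n\|\le2C_0$ for all $n$.

For the second estimate, let $b_n=\sup_{\|v\|\le1}h[T^nv]_h$, so that $b_n\le4C_0$. Since $[w]_h\le C\|w-\bar w\|_{C^1}$, equations (2.1) and (3.10) give
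$$b_n\le C(n-N+L)^{-1/2}+\sum_{i=N}^n\zeta_ib_{n-i}\qquad(n\ge N).$$
By dominated convergence, there is $\kappa'>0$ such that $\omega_i'=(1+\kappa'i)^{1/2}$ satisfies $\sum_i\zeta_i\omega_i'\le3/4$. These weights are submultiplicative, so
$$\omega_n'b_n\le C+\tfrac34\max_{i<n}\omega_i'b_i.$$
Hence $b_n\le C(n+1)^{-1/2}$, which is the claim. $\square$

## 4 Applications

Throughout this section, the kernel is one of those in Proposition 2, $r$ is its order, and $h$ is sufficiently small. Constants in error estimates may also depend on the data and on the exact solution.

### 4.1 Semilinear Parabolic Equations

Consider
$$u_t=\Delta_Su+f(x,t,u,\nabla_Su)\qquad\text{on }S\times[0,t_*],\tag{4.1}$$
where $f$ is smooth on $S\times[0,t_*]\times\mathbb R\times\mathbb R^d$. Let $\nabla_h$ be the centred difference gradient and let $t_n=n\tau$. The method of Ruuth and Merriman starts from $v^0=u(\cdot,0)$ and computes
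$$U^n=X_hv^n,\qquad v^{n+1}=I_h\big(U^n+\tau\Delta_hU^n+\tau f^n\big),\tag{4.2}$$
where $f_j^n=f(\operatorname{cp}(hj),t_n,U_j^n,(\nabla_hU^n)_j)$.

**Proposition 9.** *If $u$ is a smooth solution of (4.1), then the error $e^n=v^n-u(\cdot,t_n)$ satisfies*
$$\max_{t_n\le t_*}\big(\|e^n\|+[e^n]_h\big)\le Ch^2.$$

*Proof.* Let $a_n=\|e^n\|+[e^n]_h$. By (3.4), Fact 1, and Taylor's theorem, the exact solution satisfies (4.2) up to a residual of size $O(\tau h^2)$. Since $\operatorname{cp}$ is Lipschitz near $S$, we have $\|\nabla_hX_he^n\|\le C[e^n]_h$. As long as $a_n\le1$, it follows that
$$e^{n+1}=T_he^n+\tau g^n,\qquad\|g^n\|\le C(a_n+h^2).$$
Now $e^0=0$. If $a_i\le1$ for all $i<n$, Proposition 8 gives
$$a_n\le C_3\tau\sum_{i<n}t_{n-i}^{-1/2}(a_i+h^2).$$

We have $\tau\sum_{i\ge1}t_i^{-1/2}\exp(-\lambda t_i)\le\sqrt{\pi/\lambda}$. Choose $\lambda$ so that $C_3\sqrt{\pi/\lambda}\le1/2$, and take $h$ so small that $h^2\exp(\lambda t_*)\le1$. Induction then gives $a_n\le h^2\exp(\lambda t_n)\le1$ for all $t_n\le t_*$. $\square$

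### 4.2 Implicit Methods and Surface Poisson Problems

Put $E=X_hI_h$, $E^1=X_hI_h^1$, and $\gamma=1/\tau$. Here $\gamma$ is a penalty parameter, and it need not be related to any time step actually taken. Three matrices are used to approximate $\Delta_S$:
$$M_1=\Delta_hE-\gamma(1-E),\qquad M_2=E\Delta_h-\gamma(1-E),\qquad M_3=E^1\Delta_h-\gamma(1-E).$$
They act on a band of nodes that contains the stencils of all points of $S$. In $M_1$, the operator $E$ also supplies the values at neighbours outside the band.

For $q=2$, condition (3.1) says that $\gamma h^2$ is a constant no smaller than $2d$. With $\gamma=2d/h^2$, the matrix $M_1$ is exactly that of the implicit CPM (Macdonald and Ruuth, 2009). The matrix $M_2$ is the method-of-lines form (von Glehn et al., 2013). The matrix $M_3$ is the mixed form of Chen and Macdonald (2015), for which we assume $p=3$, $q=2$, and $d\le3$.

**Proposition 10.** *Let $M$ be any of these matrices.*

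*(i) For all $t\ge0$ and all step sizes $\tau_1,\dots,\tau_n>0$,*
$$\|e^{tM}\|\le C,\qquad\Big\|\prod_{i=1}^n(1-\tau_iM)^{-1}\Big\|\le C.$$

*(ii) If $g$ is smooth, then $\sup_{t\ge0}\|I_he^{tM}X_hg-H_tg\|\le Ch^r$.*

*(iii) Let $a>0$ and $(a-\Delta_S)u=g$, with $g$ smooth. Then $(a-M)U=X_hg$ has a unique solution, and $\|I_hU-u\|\le Ch^r$.*

*Proof.* In each case $T_h=\mathsf J\mathsf X$ and $M=\gamma(\mathsf X\mathsf J-1)$, with uniformly bounded factors. The pairs $(\mathsf J,\mathsf X)$ are, respectively,
$$\big(I_h,\ (1+\tau\Delta_h)X_h\big),\qquad\big(I_h(1+\tau\Delta_h),\ X_h\big),\qquad\big(I_h+\tau I_h^1\Delta_h,\ X_h\big).$$
By Proposition 8, the powers $(\mathsf X\mathsf J)^n=\mathsf XT_h^{n-1}\mathsf J$ are uniformly bounded. So is
$$e^{tM}=e^{-\gamma t}\sum_{n\ge0}\frac{(\gamma t)^n}{n!}(\mathsf X\mathsf J)^n.$$
Also, $(1-\tau_iM)^{-1}=\tau_i^{-1}\int_0^\infty e^{-t/\tau_i}e^{tM}\,dt$. A product of these operators is an average of $e^{tM}$ against a probability measure. This proves (i) and the unique solvability in (iii).

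The same bounds hold for $L_h=(T_h-1)/\tau$. Let $\varphi(z)$ denote $e^{tz}$ or $(a-z)^{-1}$. For $M_1$, we have $I_hM=L_hI_h$, and so $I_h\varphi(M)X_h=\varphi(L_h)I_hX_h$. For $M_2$ and $M_3$, we have $MX_h=X_hL_h$, and so $I_h\varphi(M)X_h=I_hX_h\varphi(L_h)$.

The operator $I_hX_h$ is uniformly bounded and changes a smooth function by $O(h^{p+1})$. It therefore remains to estimate
$$\begin{aligned}e^{tL_h}g-H_tg&=\int_0^te^{(t-t')L_h}(L_h-\Delta_S)H_{t'}g\,dt',\\(a-L_h)^{-1}g-u&=(a-L_h)^{-1}(L_h-\Delta_S)u.\end{aligned}\tag{4.3}$$
Both are $O(h^r)$ by (3.4). For the first, we use that $\|H_tg-\bar g\|_{C^{r+2}}$ is integrable over $(0,\infty)$. $\square$

### 4.3 Eigenvalue Problem

Consistency alone does not exclude extra eigenvalues, but the second estimate of Proposition 8 does. The argument follows the theory of collectively compact approximation (Anselone, 1971; Osborn, 1975).

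**Proposition 11.** *Let $M$ be as above, and suppose $\lambda_*>0$ is not an eigenvalue of $-\Delta_S$. For small $h$, the matrix $-M$ and the operator $-\Delta_S$ have the same number of eigenvalues in the disc $\{|\lambda|\le\lambda_*\}$, counted with algebraic multiplicity. These eigenvalues can be paired so that they differ by $O(h^r)$.*

*Proof.* The operators $\mathsf X\mathsf J$ and $\mathsf J\mathsf X$ have the same non-zero eigenvalues and algebraic multiplicities. Since $\gamma\to\infty$, we may replace $M$ by $L_h$. On complex $C(S)$, put
$$K=(1-\Delta_S)^{-1},\qquad K_h=(1-L_h)^{-1}=\tau\sum_{n\ge0}(1+\tau)^{-n-1}T_h^n.$$
The operator $K$ is compact, and its non-zero eigenvalues are semisimple with smooth eigenfunctions.

Proposition 8 gives $\|K_hv\|+[K_hv]_h\le C\|v\|$. By (4.3), (3.4), and (2.1), we have $\|(K_h-K)H_t\|\le C_th^r$ for each $t>0$. In particular, $K_h\to K$ strongly. The second bound in (2.1) gives $\|(1-H_t)K_h\|\le C(\sqrt t+h)$. Letting $h\to0$ and then $t\to0$, we obtain
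$$\|(K_h-K)K_h\|\to0.\tag{4.4}$$

For $z\ne0$ in the resolvent set of $K$,
$$\big(1+(z-K)^{-1}K_h\big)(z-K_h)=z-(z-K)^{-1}(K_h-K)K_h.$$
On compact sets of such $z$, the operator $z-K_h$ is therefore uniformly bounded below for small $h$. It is then invertible, because $K_h-\tau/(1+\tau)$ has finite rank. Thus the eigenvalues of $K_h$ can accumulate only at $0$ or at eigenvalues of $K$.

Let $z_0\ne0$ be an eigenvalue of $K$. Let $\Pi$ and $\Pi_h$ be the Riesz projections of $K$ and $K_h$ for a small circle about $z_0$. They satisfy
$$\Pi_h-\Pi=\frac1{2\pi i}\oint(z-K)^{-1}(K_h-K)(z-K_h)^{-1}\,dz,\qquad\Pi_h=\frac{K_h}{2\pi i}\oint\frac{(z-K_h)^{-1}}{z}\,dz.$$
The second identity and (4.4) give $\|(K_h-K)\Pi_h\|\to0$. The first then gives $\|(\Pi_h-\Pi)\Pi_h\|\to0$, so $\operatorname{rank}\Pi_h\le\operatorname{rank}\Pi$ for small $h$.

The resolvents converge strongly on the circle, so $\Pi_h\to\Pi$ strongly. Hence $\|\Pi_hy\|\ge\|y\|/2$ on the finite-dimensional range of $\Pi$, and the two ranks are equal.

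Every eigenvector of $K_h$ with eigenvalue $z_h$ inside the circle is therefore of the form $\Pi_hy$, with $Ky=z_0y$. By (4.3),
$$|z_h-z_0|\,\|\Pi_hy\|=\|\Pi_h(K_h-K)y\|\le Ch^r\|y\|.$$
The substitution $z=1/(1+\lambda)$ completes the proof. $\square$

## 5 Conclusions

We proved that the CPM with odd-degree interpolation is stable in the maximum norm on smooth closed surfaces, uniformly in time (Proposition 8). Convergence followed for the explicit method, for the implicit and method-of-lines formulations, and for Laplace–Beltrami eigenvalues (Propositions 9–11). The schemes were analyzed without modification. The minimum-norm Fourier extension enters only in the proof and is never computed.

Definition 1 gives a stability test for other closest point schemes, and the test involves only the kernel and not the surface. It does not cover centred interpolation of even degree, whose kernel is discontinuous and has $A=\infty$ at some frequencies. That case is also used in practice and remains open here. Surfaces with boundary and purely hyperbolic equations would require different planar models. Finally, our constants depend on the fixed ratio $\tau/h^2$, and we have not estimated $h_0$ explicitly.
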